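\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sa}{\mathsf a}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}
\title{Decay of correlation for intermittent maps driven by dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider skew products of Liverani--Saussol--Vaienti maps over an arbitrary ergodic base. The parameter of the maps may be unbounded, and its essential infimum $\alpha$ lies in $(0,1)$. We prove that annealed correlations decay at the slower of two rates: an explicit sequence $\tau_n=n^{1-1/\alpha+o(1)}$, and the rate at which the future of the noise becomes independent of the initial state. The result is an equivalence, and it holds for strong mixing coefficients too. We also characterize the bases for which $\tau_n$ gives the exact leading term. An example shows that a base with arbitrarily fast polynomial decay of correlations can produce a skew product with no polynomial rate at all.
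\end{abstract}
\maketitle

\section{Introduction}
An expanding interval map with a neutral fixed point of order $\alpha\in(0,1)$ mixes polynomially \cite{LSV,Y}, at the sharp rate $n^{1-1/\alpha}$ \cite{Sa,G1}. Bahsoun, Bose and Duan \cite{BBD} proved that an i.i.d.\ choice between two such maps, with parameters $\alpha<\beta\le1$, has annealed correlations $\mathcal O(n^{1-1/\alpha})$. Still for i.i.d.\ noise, Bahsoun and Bose \cite{BB} found the leading term, and Bose, Quas and Tanzi \cite{BQT} admitted parameters larger than one. Dragi\v cevi\'c, Hafouta and Lepp\"anen \cite{DHL} treat dependent noise, provided that it mixes fast enough and that the parameters stay bounded below one.

\bigskip

Here we ask for exactly which noise the fastest map governs the annealed dynamics. Dependent noise can produce long runs of slow maps, which push mass towards the fixed point. One might therefore expect the answer to involve the largest parameter, or to demand more of the noise than one hopes to prove for the system.

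\bigskip

We show that neither happens. Over any ergodic base, the correlations are governed by two sequences (Theorem \ref{main}). The first, $\tau_n$, measures trapping near the fixed point, and its order depends only on the distribution of the small parameters. The second measures correlations with observables of the noise alone. The skew product mixes at a given rate if and only if both sequences decay at that rate. Theorem \ref{examples} shows that the second sequence can dominate, and that it cannot be replaced by the correlation rate of the base. A general base carries no Young tower, so we work with a coupling of monotone densities, which needs no distortion bounds.

\bigskip

Section 2 contains the setting, the results and a comparison with earlier work. The coupling and the invariant measure are constructed in Section 3. The remaining proofs are in Section 4.

\section{Setup and statement of the main results}
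\subsection{A random dynamical system}
For $\gamma>0$, the Liverani--Saussol--Vaienti map of $I=[0,1]$ is
$$T_\gamma(x)=\begin{cases}x(1+(2x)^\gamma),&x\le\frac12,\\ 2x-1,&x>\frac12.\end{cases}$$
Let $\varphi$ be an ergodic measure preserving map of a standard probability space $(\Omega,\PP)$, and let $\gamma:\Omega\to(0,\infty)$ be measurable. We study
$$S(x,\omega)=(T_{\gamma(\omega)}(x),\varphi(\omega)).$$

\begin{assumption}\label{standing}
The number $\alpha:=\operatorname{ess\,inf}\gamma$ lies in $(0,1)$. After a change on a null set, $\gamma\ge\alpha$ everywhere.
\end{assumption}

Define $\Lambda$ on $(0,\frac12]$, and points $\xi_n$, by
$$\Lambda(x)=\int(2x)^\gamma\,d\PP,\qquad \Lambda(\xi_n)=\frac1{1+\alpha n}.$$
As $x\to0$, the weight $(2x)^\gamma/\Lambda(x)$ concentrates where $\gamma$ is close to $\alpha$. Hence $\Lambda$ is regularly varying of index $\alpha$, and $\xi_n$ is regularly varying of index $-1/\alpha$; see \cite{BGT} for the standard facts on regular variation.

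We shall see that $S$ has a unique absolutely continuous invariant probability measure $\nu$. Its marginal on $I$ has a nonincreasing density $\bar h$, and $\kappa:=\frac12\bar h(\frac12+)>0$. Put
$$\tau_n=\kappa\sum_{k\ge n}\xi_k\sim\frac{\kappa\alpha}{1-\alpha}\,n\xi_n=n^{1-\frac1\alpha+o(1)},$$
where $\sim$ means that the ratio tends to $1$. If $p_1=\PP(\gamma=\alpha)>0$, then
$$\tau_n\sim\frac{\alpha\,\bar h(\frac12+)}{4(1-\alpha)(\alpha p_1)^{1/\alpha}}\;n^{1-\frac1\alpha}.$$

\subsection{Correlations and mixing coefficients}
Fix $\vartheta\in(0,1]$ and any metric $d$ on $\Omega$ with $d(\omega,\omega')\ge\min\{1,|\gamma(\omega)-\gamma(\omega')|\}$. This can always be arranged by adding the right side to a given metric. On a one-sided shift space, the \emph{symbolic metric} is $2^{-j}$, where $j\ge0$ is the first index of disagreement.

For measurable $\psi$ on $I\times\Omega$, let $\|\psi\|$ be the sum of $\sup|\psi|$ and the least $C$ such that
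$$|\psi(x,\omega)-\psi(x',\omega')|\le C\big(|x-x'|^\vartheta+d(\omega,\omega')\big).$$

\begin{definition}
Let $Cor_n(\phi,\psi)=\nu(\phi\circ S^n\cdot\psi)-\nu(\phi)\nu(\psi)$, and
\begin{align*}
\sC(n)&=\sup\{|Cor_n(\phi,\psi)|:\ |\phi|\le1,\ \|\psi\|\le1\},\\
\sN(n)&=\sup\{|Cor_n(\phi,\psi)|:\ |\phi|\le1,\ \|\psi\|\le1,\ \phi\text{ depends only on }\omega\}.
\end{align*}
A \emph{rate} is a positive nonincreasing sequence $\rho(n)\to0$ with $\sup_n\rho(n)/\rho(2n)<\infty$.
\end{definition}

Both $\sC$ and $\sN$ are nonincreasing. Examples of rates are $\tau_n$, $n^{-\theta}$ and $(\log(n+1))^{-\theta}$ with $\theta>0$.

The strong mixing coefficient of a stationary process $(Z_k)$ is
$$\sa_Z(n)=\sup|\Pr(A\cap B)-\Pr(A)\Pr(B)|,$$
the supremum being over $k\ge1$, $A\in\sigma(Z_0,\dots,Z_{k-1})$ and $B\in\sigma(Z_j:j\ge k+n)$. Two functions which are bounded by $1$ and measurable for these $\sigma$-algebras have covariance at most $4\sa_Z(n)$ in modulus \cite[Theorem A.5]{HH}.

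Write $(X_k,\omega_k)=S^k(x,\omega)$, $\gamma_k=\gamma(\omega_k)$ and $e_k=\one_{\{X_k>1/2\}}$. We denote by $\sa_\gamma$ and $\sa_{\gamma,e}$ the coefficients of the processes $(\gamma_k)$ and $(\gamma_k,e_k)$ under $\nu$. Finally, put
$$D(\phi)=\int\phi(0,\omega)\,d\PP(\omega)-\nu(\phi).$$

\subsection{Statement of the main results}
\begin{theorem}\label{main}
Under Assumption \ref{standing} the following hold.
\begin{enumerate}
\item There is exactly one $S$-invariant probability measure $\nu\ll dx\times\PP$.
\item $(S,\nu)$ is mixing if and only if $(\varphi,\PP)$ is mixing.
\item For every rate $\rho$,
\begin{align}
\sC(n)=\mathcal O(\rho(n))&\iff\sN(n)+\tau_n=\mathcal O(\rho(n)),\label{iff1}\\
\sa_{\gamma,e}(n)=\mathcal O(\rho(n))&\iff\sa_\gamma(n)+\tau_n=\mathcal O(\rho(n)).\label{iff2}
\end{align}
\item We have $\sN(n)=o(\tau_n)$ if and only if
\begin{equation}\label{exact}
Cor_n(\phi,\psi)=\tau_nD(\phi)D(\psi)+o(\tau_n)
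\end{equation}
uniformly over all $\phi,\psi$ with $\|\psi\|\le1$, $|\phi|\le1$ and $|\phi(x,\omega)-\phi(0,\omega)|\le x^\vartheta$.
\end{enumerate}
\end{theorem}

The sequence $\sN$ can be estimated from a coding of the base. Call a measurable map $Z$ from $\Omega$ to a standard Borel space a \emph{coding} if the variables $Z_k=Z\circ\varphi^k$, $k\ge0$, generate the $\sigma$-algebra, and if there are $C$ and $\lambda<1$ such that $d(\omega,\omega')\le C\lambda^j$ whenever $j\ge1$ and $Z_k(\omega)=Z_k(\omega')$ for $0\le k<j$.

\begin{corollary}\label{cor}
Let $Z$ be a coding and $\rho$ a rate. If $\sa_Z(n)=\mathcal O(\rho(n))$, then $\sC(n)=\mathcal O(\tau_n+\rho(n))$. If $\sa_Z(n)=o(\tau_n)$, then \eqref{exact} holds.
\end{corollary}

\begin{theorem}\label{examples}
Let $0<\alpha<\beta<1$, and let $\mu_\beta$ be the absolutely continuous invariant probability measure of $T_\beta$. Each of the following occurs for some mixing one-sided shift with the symbolic metric, where $\gamma\in\{\alpha,\beta\}$ depends on the zeroth symbol.
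\begin{enumerate}
\item Given $0<\theta<\frac1\alpha-1$, we have $\sa_\gamma(n)=\mathcal O(n^{-\theta})$, $\bar h\,dx\ne\mu_\beta$, and
$$\lim_{n\to\infty}n^\theta\,Cor_n(\phi,\psi)=\frac{(\mu_\beta(\phi)-\nu(\phi))(\mu_\beta(\psi)-\nu(\psi))}{2\theta(1+\theta)}$$
for all bounded $\phi$ and Lipschitz $\psi$ which depend only on $x$.
\item Given $A\ge1$, we have $|Cor_n(\phi,\psi)|\le Cn^{-A}\|\psi\|\sup|\phi|$ whenever $\phi$ and $\psi$ depend only on $\omega$. Nevertheless, $\sC(n)\ge\sN(n)\ge(\log n)^{-C}$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BBD} the base is a piecewise affine map of $[0,1]$ with two full branches, and $\gamma$ is constant on each branch. With $d=|\omega-\omega'|^\vartheta+|\gamma(\omega)-\gamma(\omega')|$, the function $Z=\gamma$ is an i.i.d.\ coding. Theorem \ref{main} and Corollary \ref{cor} therefore contain the main theorem of \cite{BBD}. The bound $\mathcal O(n^{1-1/\alpha})$ survives, for every $\beta<\infty$, when independence is weakened to $\sa_Z(n)=\mathcal O(n^{1-1/\alpha})$. By Theorem \ref{examples}(1), no slower power suffices.
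\end{remark}

\begin{remark}
The leading term in \cite{BB} concerns two i.i.d.\ maps with $\beta<1$ and observables supported away from $x=0$. In \cite{BQT} the noise is i.i.d., with a compactly supported or power law distribution. The bound there is $\mathcal O(n^{1-1/\alpha+\epsilon})$, with no loss in some cases. Uniformly expanding circle bases appear in \cite{G2,LR}. Quenched bounds governed by the small parameters are proved in \cite{BBR,KL,DHL}, all with $\sup\gamma<1$, and \cite{DHL} also derives results for the skew product under mixing assumptions. The transfer of strong mixing from an environment to a Markov chain, which is analogous to \eqref{iff2}, is studied under minorization conditions in \cite{Tr,Lo}. In our setting the fibre motion is deterministic once the environment is given.
\end{remark}

\begin{remark}
The noise may itself be intermittent. Let $\varphi=T_{\alpha'}$ with $\alpha'<1$ and $\PP=\mu_{\alpha'}$. Let $\gamma$ equal $\alpha$ on one branch and $\beta>\alpha$ on the other. Apply \eqref{iff2} first to the single map $T_{\alpha'}$ and then to $S$. It follows that $\sa_{\gamma,e}(n)=\mathcal O(n^{1-1/\max\{\alpha,\alpha'\}})$ and that no faster rate is valid, whatever the value of $\beta$.
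\end{remark}

\begin{remark}
We do not treat $\alpha=0$ or $\alpha\ge1$. The shift in Theorem \ref{examples}(2) has an infinite alphabet, and we have not decided whether a finite one is possible.
\end{remark}

\section{A coupling scheme for $S$}
\subsection{Notation}
By passing to the natural extension of the base, we obtain a stationary ergodic sequence $\bo=(\omega_k)_{k\in\mathbb Z}$ with $\omega_{k+1}=\varphi\omega_k$. We keep the symbol $\PP$ for probability and write $\E$ for expectation. Time intervals $[j,k)$ are intervals of integers, and $\|\cdot\|_1$ is the norm of $L^1(I,dx)$.

Let $v_\gamma:I\to[0,\frac12]$ be the inverse of the left branch. It is increasing and concave, with $v_\gamma'\le1$ and $x/2\le v_\gamma(x)\le x$, and it increases with $\gamma$. The transfer operator of $T_\gamma$ is $P_\gamma=L_\gamma+R$, where
$$L_\gamma f=(f\circ v_\gamma)\,v_\gamma',\qquad Rf(x)=\tfrac12f\big(\tfrac{x+1}2\big).$$
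For $j\le k$ set
\begin{gather*}
P_{j,k}=P_{\gamma_{k-1}}\cdots P_{\gamma_j},\qquad L_{j,k}=L_{\gamma_{k-1}}\cdots L_{\gamma_j},\qquad Q_{j,k}=P_{j,k}-L_{j,k},\\
u_{j,k}=P_{j,k}1,\qquad x_{j,k}=v_{\gamma_j}\circ\dots\circ v_{\gamma_{k-1}}(1).
\end{gather*}
An orbit stays in $[0,\frac12]$ during $[j,k)$ exactly when it lies in $[0,x_{j,k}]$ at time $j$. In particular, $x_{j,k}$ decreases when $[j,k)$ is enlarged. Sorting orbits by their last visit to $(\frac12,1]$ gives
\begin{equation}\label{last}
Q_{j,k}=\sum_{j<i\le k}L_{i,k}RP_{j,i-1}.
\end{equation}

Let $\cC$ be the cone of nonnegative, nonincreasing, integrable functions on $(0,1]$. Both $L_\gamma$ and $R$ preserve $\cC$, and hence so does $Q_{j,k}$. This property of convex maps goes back to Lasota and Yorke \cite{LY}; see \cite{LSV,AHNTV,CL} for later uses. For $f\in\cC$ we have $Rf\le\frac12f(\frac12)\le\|f\|_1$, and so
\begin{equation}\label{basic}
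\|L_{j,k}f\|_\infty\le\|f\|_\infty,\qquad\|Q_{j,k}f\|_\infty\le(k-j)\|f\|_1,\qquad\|L_{j,k}f\|_1=\int_0^{x_{j,k}}f.
\end{equation}

Fix $\alpha<b<s<1$ and let $p=\PP(\gamma<b)>0$. A time $k$ is \emph{fast} if $\gamma_k<b$. A time interval is \emph{good} if a proportion at least $p/8$ of its elements is fast. The $N$th iterate of $v_b$ satisfies $v_b^N(1)\le CN^{-1/b}$ \cite[Section 6.2]{Y}. Hence, by the comparison used in \cite{BBD},
\begin{equation}\label{rough}
x_{j,k}\le CN^{-1/b}\quad\text{if $[j,k)$ contains $N\ge1$ fast times.}
\end{equation}
Let $\Omega_n$ be the event that $[0,l)$ and $[-l,0)$ are good for all $l\ge n$. The ergodic theorem gives $\PP(\Omega_n)\to1$. On $\Omega_n$,
\begin{equation}\label{rough2}
x_{i,l}\le C(l-i)^{-1/s}\quad\text{whenever }i\le0\le l\text{ and }\max\{-i,l\}\ge n.
\end{equation}

\subsection{Coupling along a good interval}
The next lemma adapts the drift and minorization argument for Markov chains to the cone $\cC$. The slow maps, and their positions in the interval, are arbitrary.

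\begin{lemma}\label{coupling}
There is $n_0$ with the following property. Let $[j,j+n)$ be good, with $n\ge n_0$. Let $f,g\in\cC$ be bounded by $M$ and have equal integrals, and put $B=M+n\|f\|_1$. Then there are $\tilde f,\tilde g\in\cC$, bounded by $B$, such that
$$P_{j,j+n}(f-g)=\tilde f-\tilde g,\qquad\|\tilde f\|_1=\|\tilde g\|_1\le Bn^{-1/s}.$$
\end{lemma}

\begin{proof}
Take $j=0$ and $y=n^{-1/4}$. Starting from $f_0=f$ and $g_0=g$, define
$$f_{k+1}=P_{\gamma_k}f_k-c_k,\qquad g_{k+1}=P_{\gamma_k}g_k-c_k,\qquad c_k=t_k\,(v'-v'(y))_+,$$
where $v=v_{\gamma_k}$ and $t_k=\min\{f_k(y),g_k(y)\}$. The function $L_{\gamma_k}f_k-c_k$ equals $(f_k\circ v-t_k)v'+t_kv'(y)$ on $(0,y]$ and equals $L_{\gamma_k}f_k$ on $[y,1]$. So it lies in $\cC$. By induction $f_k,g_k\in\cC$, and by \eqref{basic} they are bounded by $B$ for $k\le n$. Their common integral $I_k$ is nonincreasing, and $f_n-g_n=P_{0,n}(f-g)$. It remains to prove that $I_n\le Bn^{-1/s}$.

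Let $k$ be fast. With $z=v(y)\ge y/2$ and $w=(2z)^{\gamma_k}\in[y,1]$, we have
\begin{equation}\label{minor}
I_k-I_{k+1}=t_k\big(v(y)-yv'(y)\big)=\frac{t_k\gamma_kzw}{1+(1+\gamma_k)w}\ge\frac{\alpha y^2}{6}\,t_k.
\end{equation}

Next let $W_r(f)=\int_0^1x^{-r}f(x)\,dx$ and $c=1-2^{-s}$. For $w\in[0,1]$, convexity gives $(1+w)^{-s}\le1-cw$. Thus $(T_\gamma x)^{-s}\one_{\{x\le1/2\}}$ is always at most $x^{-s}$, and it is at most $x^{-s}-cx^{b-s}$ when $\gamma<b$. Since $Rf_k\le I_k$, we obtain
\begin{equation}\label{drift}
W_s(f_{k+1})\le W_s(f_k)-c\,\one_{\{k\text{ fast}\}}W_{s-b}(f_k)+\frac{I_k}{1-s},
\end{equation}
and likewise for $g_k$.

Suppose that $I_n>Bn^{-1/s}$. The intervals $\{k<n:a/2<I_k\le a\}$, with $a=B,B/2,B/4,\dots$, cover $[0,n)$, and only $\mathcal O(\log n)$ of them are nonempty. One of them, $J$, therefore contains $N\ge n/(C\log n)$ fast times, and its value of $a$ exceeds $Bn^{-1/s}$. For $k\in J$,
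$$W_s(f_k),\ W_s(g_k)\le B\int_0^{a/B}x^{-s}\,dx\le\frac{na}{1-s}.$$
Summing \eqref{drift} over $J$ gives
$$\sum_{k\in J,\ k\text{ fast}}W_{s-b}(f_k+g_k)\le Cna.$$
So at least $N/2$ fast times in $J$ satisfy $W_{s-b}(f_k+g_k)\le Ca\log n$. At such a time, $\int_0^y(f_k+g_k)\le Cay^{s-b}\log n\le a/4$ if $n$ is large. Then $f_k(y)\ge\int_y^1f_k\ge a/4$, and the same holds for $g_k$. Now \eqref{minor} yields $a\ge N\alpha y^2a/48$. This fails for large $n$, since $Ny^2\to\infty$.
\end{proof}

\subsection{The invariant measure}
By \eqref{last}, \eqref{basic} and the bound $Ru_{j,i}\le1$,
\begin{equation}\label{tail}
\|L_{l,k}u_{j,l}\|_1\le\sum_{i\le l}x_{i,k}\qquad(j\le l\le k).
\end{equation}
Let $j\le-n$, and let $f\in\cC$ satisfy $f\le u_{j,0}$. Since $Q_{-n,0}u_{j,-n}\le n$, it follows from \eqref{tail} and \eqref{rough2} that $\int(f-n)_+\le Cn^{1-1/s}$ on $\Omega_n$. Apply Lemma \ref{coupling} to $\min\{f,n\}$ and the constant with the same integral. The result is
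\begin{equation}\label{loss}
\Big\|P_{0,n}f-\Big(\int f\Big)u_{0,n}\Big\|_1\le Cn^{1-1/s}\quad\text{on }\Omega_n.
\end{equation}
Take $f=u_{j,0}$ and use stationarity. We find that $u_{j,k}$ is Cauchy in $L^1(dx\times\PP)$ as $j\to-\infty$. The limits $h_k$ form a stationary sequence of probability densities in $\cC$. Each $h_k$ depends only on $(\gamma_i)_{i<k}$, and $P_{\gamma_k}h_k=h_{k+1}$. The bound \eqref{tail} persists with $h_l$ in place of $u_{j,l}$. Hence \eqref{loss} holds for every $f\in\cC$ with $f\le h_0$.

From now on, $(X_k)_{k\in\mathbb Z}$ is the process with $X_{k+1}=T_{\gamma_k}X_k$ in which $X_k$ has conditional density $h_k$ given $\bo$. The law $\nu$ of $(X_0,\omega_0)$ is $S$-invariant and absolutely continuous, and $\bar h=\E h_0$. Define the trapping event and its conditional probability by
$$\cT_n=\{e_0=\dots=e_{n-1}=0\},\qquad V_n=\PP(\cT_n\mid\bo)=\|L_{0,n}h_0\|_1.$$
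Expand $h_0=P_{j,0}h_j$ by \eqref{last} and let $j\to-\infty$. By \eqref{tail} and \eqref{rough2}, $\|L_{j,n}h_j\|_1\to0$ almost surely. Therefore
\begin{equation}\label{V}
V_n=\sum_{i\le0}\int_0^{x_{i,n}}Rh_{i-1},\qquad\text{and}\qquad V_n\le Cn^{1-1/s}\text{ on }\Omega_n.
\end{equation}
Since $V_0=1$, the function $Rh_0$ cannot vanish almost surely. So $\kappa=\E\,Rh_0(0+)>0$.

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
For an integrable function $H(x,\bo)$ put $\bar H=\int H\,dx$. Then $\E\|P_{0,n}H-\bar Hh_n\|_1\to0$. Indeed, for $H=\one_{[0,y]}(x)\one_A(\bo)$ this follows from Lemma \ref{coupling} and \eqref{loss}, and such functions span a dense subspace. So, for bounded $\phi$,
$$\E\int H(x,\bo)\,\phi(S^n(x,\omega_0))\,dx=\E(\bar H\Phi_n)+o(1),\qquad\Phi_n:=\int\phi(x,\omega_n)h_n(x)\,dx.$$
The sequence $\Phi_n$ is stationary with mean $\nu(\phi)$.

If $H(x,\omega_0)$ is an invariant probability density, the left side is constant, while the Ces\`aro means of the right side tend to $\nu(\phi)$. This proves uniqueness. If $\varphi$ is mixing, so is its natural extension, and the choice $H=\psi h_0$ shows that $S$ is mixing. The converse holds because $\varphi$ is a factor of $S$.
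\end{proof}

\subsection{Using the coupling to prove Theorem \ref{main}}
Parts (3) and (4) rest on three estimates, made under the hypothesis
\begin{equation}\label{H}
\sN(n)=\mathcal O(\rho(n))\quad\text{for a given rate }\rho.
\end{equation}
With $m$ a small multiple of $n$, we show that:
\begin{itemize}
\item[(A)] $V_n$ is close to $\tau_n$ in the mean;
\item[(B)] $\psi(X_0,\omega_0)$ is close to a function of the noise and of $e_0,\dots,e_{m-1}$;
\item[(C)] outside $\cT_n$, one can replace $\phi(X_n,\omega_n)$ by a function of $\omega_{2m}$ in the correlation integral.
\end{itemize}
These are Propositions \ref{A}, \ref{B} and \ref{C}.

\section{Proofs}
In Subsections \ref{secA} and \ref{secB} we assume \eqref{H}. Choose $K\ge1$ such that $\rho(j)\le C(n/j)^K\rho(n)$ for $1\le j\le n$, and put
$$\delta=\min\Big\{\frac12,\ \frac{1/\alpha-1}{4(K+1)}\Big\}.$$
We take $s$ so close to $\alpha$ that
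\begin{equation}\label{s}
2\Big(\frac1s-1\Big)>\frac1\alpha-1,\qquad\frac{1+\vartheta}s>\frac1\alpha,\qquad\frac1s+\frac\delta2>\frac1\alpha.
\end{equation}
In particular $n^{2-2/s}=o(\tau_n)$. The $\sigma$-algebras $\mathcal F_n=\sigma(\omega_n)$ decrease. For a bounded Lipschitz function $w$ on $[\alpha,\infty)$, hypothesis \eqref{H} with $\psi=w\circ\gamma$ gives
\begin{equation}\label{H2}
\E\big|\E(w(\gamma_0)\mid\mathcal F_n)-\E w(\gamma_0)\big|\le C\big(\sup|w|+\operatorname{Lip}w\big)\rho(n).
\end{equation}

\subsection{Estimates on the trapped orbits}\label{secA}
\begin{proposition}\label{A}
We have
$$n\,\E\big(|x_{0,n}-\xi_n|\one_{\Omega_n}\big)+\E|V_n-\tau_n|\le C\rho(n)+o(\tau_n).$$
\end{proposition}

Two lemmas prepare the proof. The first is in the spirit of Melbourne's large deviation bound \cite{Me}, and uses McLeish's martingale decomposition \cite{Mc}.

\begin{lemma}\label{LD}
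$\PP(\Omega_n^c)\le C\rho(n)$.
\end{lemma}

\begin{proof}
Choose a Lipschitz function $w$ with $0\le w\le\one_{[\alpha,b)}$ and $\E w(\gamma_0)\ge3p/4$. Put $q=4K$ and
$$Y_k=w(\gamma_k)-\E w(\gamma_0),\qquad Y_k^l=\E(Y_k\mid\mathcal F_{k+l}).$$
Since $|Y_k^l|\le1$, \eqref{H2} gives $\|Y_k^l\|_{L^q}\le C\rho(l)^{1/q}$ for $l\ge1$.

Let $l\le n$ be one of $1,2,4,\dots$. The variable $\Delta_k=Y_k^{\lfloor l/2\rfloor}-Y_k^l$ is $\mathcal F_k$-measurable, and $\E(\Delta_k\mid\mathcal F_{k+l})=0$. So along each residue class modulo $l$ these are reverse martingale differences. On each class apply Burkholder's inequality, in the form $\|\sum\Delta_k\|_{L^q}^2\le C_q\sum\|\Delta_k\|_{L^q}^2$ \cite[Theorem 2.10]{HH}. This gives
$$\Big\|\sum_{0\le k<n}\Delta_k\Big\|_{L^q}\le C\sqrt{nl}\,\rho(l)^{1/q}\le Cn(l/n)^{1/4}\rho(n)^{1/q}.$$
Sum over $l$, and estimate $\sum_kY_k^l$ for the largest $l$ by the triangle inequality. We obtain $\|\sum_{0\le k<n}Y_k\|_{L^q}\le Cn\rho(n)^{1/q}$.

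Call a block of length $n$ deficient if it has fewer than $pn/2$ fast times. By Markov's inequality this has probability at most $C\rho(n)$. If $l\ge n$ and $[0,l)$ is not good, then more than half of the first $\lfloor l/n\rfloor$ consecutive blocks are deficient. By the maximal ergodic inequality for the $n$th power of the shift, the probability that such an $l$ exists is at most $2C\rho(n)$. The intervals $[-l,0)$ are treated in the same way.
\end{proof}

\begin{lemma}\label{escape}
Let $\epsilon>0$. For all sufficiently large $k$ which satisfy $\rho(k)\le k^{-(K+1)\delta}$,
$$\PP(|x_{0,k}-\xi_k|>\epsilon\xi_k)\le k^{-\delta/2}.$$
\end{lemma}

\begin{proof}
For $z\le\frac12$ let $Y_j(z)=\log(1+(2z)^{\gamma_j})$ and $\ell(z)=\E Y_0(z)$. Thus $Y_j(z)$ is the increment of $\log x$ under $T_{\gamma_j}$ at $x=z$, and it increases with $z$. We have $\ell\ge\Lambda/2$, and $\ell(z)\sim\Lambda(z)$ as $z\to0$.

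Uniformly for $k^{-2/\alpha}\le z\le\frac12$, the supremum and the Lipschitz constant of $\gamma\mapsto\log(1+(2z)^\gamma)$ are at most $(2z)^\alpha(1+|\log2z|)\le k^{o(1)}\ell(z)$. Let $J$ be an interval with $|J|\ge k/\log^2k$, and fix $\zeta\in(0,1)$. By \eqref{H2} and Chebyshev's inequality,
\begin{equation}\label{LLN}
\Big|\sum_{j\in J}Y_j(z)-|J|\ell(z)\Big|\le\zeta|J|\ell(z)
\end{equation}
outside an event of probability at most
$$k^{o(1)}\big(k^{1-\delta}/|J|+\rho(\lceil k^{1-\delta}\rceil)\big)\le k^{-\delta+o(1)}.$$
We shall use \eqref{LLN} for $\mathcal O(\log k)$ nonrandom pairs $(J,z)$, so we may assume it for all of them.

Fix $t>0$ and put $z_i=te^{i\zeta}\xi_k$. For fixed $i$ we have $\ell(z_i)\sim t^\alpha e^{i\alpha\zeta}/(\alpha k)$. Also $\ell(z_i)\ge\frac12e^{i\alpha\zeta}\Lambda(z_0)$ whenever $i\ge0$ and $z_i\le\frac12$.

Let $t>1$. For those $i\ge0$ with $z_i\le\frac12$, lay out consecutive intervals $J_i$, starting at time $0$, of lengths
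$$|J_i|=\Big\lceil\frac{\zeta}{(1-\zeta)\ell(z_i)}+\frac k{\log^2k}\Big\rceil.$$
By \eqref{LLN} for $(J_i,z_i)$ and induction, at the end of $J_i$ the orbit of $z_0$ has either left $[0,\frac12]$ or reached $z_{i+1}$. So it leaves by time $\sum|J_i|$. Dominated convergence gives
$$\frac1k\sum_i|J_i|\to t^{-\alpha}\,\frac{\alpha\zeta}{(1-\zeta)(1-e^{-\alpha\zeta})},$$
which is less than $1$ for small $\zeta$. Hence $x_{0,k}<t\xi_k$.

Let $t<1$. Now use consecutive intervals $J_1,\dots,J_{i_0}$, starting at time $0$, of lengths $\lfloor\zeta/((1+\zeta)\ell(z_i))\rfloor$. By \eqref{LLN} for $(J_i,z_i)$ and induction, the orbit of $z_0$ does not exceed $z_i$ up to the end of $J_i$. Moreover
$$\frac1k\sum_{i=1}^{i_0}|J_i|\to t^{-\alpha}\,\frac{\alpha\zeta}{1+\zeta}\sum_{i=1}^{i_0}e^{-i\alpha\zeta},$$
which exceeds $1$ if $\zeta$ is small and then $i_0$ is large. Since $z_{i_0}\to0$, we get $x_{0,k}\ge t\xi_k$.
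\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
By Lemma \ref{LD} we may restrict all expectations to $\Omega_n$. There $nx_{0,n}$, $n\xi_n$, $V_n$ and $\tau_n$ are $\mathcal O(n^{1-1/s})$. This settles those $n$ for which $\rho(n)\ge n^{1-1/s}$.

For the other $n$, \eqref{s} gives $\rho(k)\le n^{1-1/s}\le k^{-(K+1)\delta}$ whenever $n\le k\le n^2$. By Lemma \ref{escape} and \eqref{rough2}, for each $\epsilon>0$ and large $n$,
$$\E\big(|x_{n-k,n}-\xi_k|\one_{\Omega_n}\big)\le\epsilon\xi_k+Ck^{-1/s-\delta/2}.$$
By \eqref{s}, the left side is thus $o(\xi_k)$, uniformly in this range of $k$. The case $k=n$ bounds the first term of the proposition.

Let $U_i=Rh_{i-1}(0+)$. This is a stationary ergodic sequence in $[0,1]$ with mean $\kappa$. By bounded convergence, $\E\int_0^{\xi_k}(U_i-Rh_{i-1})=o(\xi_k)$. In \eqref{V} put $i=n-k$; the terms with $k>n^2$ contribute $\mathcal O(n^{2-2/s})$ on $\Omega_n$. Therefore
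$$\E\Big(\Big|V_n-\sum_{k\ge n}\xi_kU_{n-k}\Big|\one_{\Omega_n}\Big)=o(\tau_n).$$
The mean ergodic theorem gives $\E|\sum_{0\le i<j}(U_{-i}-\kappa)|\le\epsilon j+C_\epsilon$. Since $\xi_k$ decreases, summation by parts yields
$$\E\Big|\sum_{k\ge n}\xi_kU_{n-k}-\tau_n\Big|\le\epsilon\sum_{k\ge n}\xi_k+C_\epsilon\xi_n.$$
As $\epsilon$ is arbitrary, the left side is $o(\tau_n)$.
\end{proof}

\subsection{Estimates on the other orbits}\label{secB}
Let $0<\eta\le\frac1{10}$ and $m=\lfloor\eta n\rfloor$. We call a quantity \emph{negligible} if its modulus is at most
$$C\eta\tau_n+C_\eta\rho(n)\qquad\text{for all }n\ge n_\eta.$$
Here $C$ must not depend on $\eta$, and none of $C,C_\eta,n_\eta$ may depend on the observables. Any $\eta$-dependent multiple of $\rho(m)$ or of $n^{2-2/s}$ is negligible. So are $m\xi_{\lfloor n/2\rfloor}$ and $\tau_{n-m}-\tau_{n+m}$. By Proposition \ref{A}, $\E|V_l-\tau_n|$ is negligible for $|l-n|\le m$.

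Given $\bo$, the initial points which share the symbols $e_0,\dots,e_{m-1}$ with $X_0$ form an interval. Let $X^*$ be its right endpoint. This is a function of $(\gamma_j,e_j)_{0\le j<m}$.

\begin{proposition}\label{B}
$\E|X_0-X^*|^\vartheta$ is negligible.
\end{proposition}

\begin{proof}
By concavity and $v_\gamma(x)\ge x/2$, either inverse branch of $T_\gamma$ maps an interval of length $r$ to one of length at most $v_\gamma(r)\le r$. The right inverse branch halves lengths. Hence
$$|X_0-X^*|\le\min\{x_{0,m},\,2^{-(e_0+\dots+e_{m-1})}\}.$$

Work on $\Omega_m$ and let $q=\lceil\log^2m\rceil$. Cut $[0,m)$ into $q$ intervals, each with at least $\lfloor pm/(8q)\rfloor$ fast times. For such an interval $[i,l)$, we have $x_{i,l}\le Cm^{-1/s}$ by \eqref{rough}, since $b<s$. In the sum $h_i=Q_{-m,i}h_{-m}+L_{-m,i}h_{-m}$, the first term is at most $2m$, and the second has integral at most $Cm^{1-1/s}$ by \eqref{tail}. So, given $\bo$, the probability that $e_j=0$ throughout $[i,l)$ is $\int_0^{x_{i,l}}h_i\le Cm^{1-1/s}$.

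If this happens for none of the $q$ intervals, then $e_0+\dots+e_{m-1}\ge q$. Thus
$$\E|X_0-X^*|^\vartheta\le C\rho(m)+2^{-\vartheta q}+Cq\,m^{1-(1+\vartheta)/s},$$
which is negligible by \eqref{s}.
\end{proof}

For $|\phi|\le1$ put
$$G=\phi(X_n,\omega_n),\qquad\Gamma=\int\phi(x,\omega_n)\,u_{2m,n}(x)\,dx.$$
Note that $\Gamma$ is a function of $\omega_{2m}$, bounded by $1$.

\begin{proposition}\label{C}
Let $F$ be a function of $\bo$ and of finitely many symbols $e_j$ with $j<m$, and let $|F|\le1$. Then $\E\big(F\,(G-\Gamma)\one_{\cT_n^c}\big)$ is negligible, uniformly in $F$ and $\phi$.
\end{proposition}

\begin{proof}
We may assume $F\ge0$. Put $n'=n-m$. By Lemma \ref{LD}, we may restrict to those $\bo\in\Omega_m$ for which $[2m,3m)$ and $[n',n)$ are good, and whose shift by $3m$ lies in $\Omega_{n-4m}$. For $w\in L^1(I)$ define the seminorm
$$\langle w\rangle=\Big\|w-\Big(\int w\Big)u_{2m,n}\Big\|_1\le2\|w\|_1.$$
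Let $g\in\cC$ and $0\le j\le n'$. By \eqref{basic}, both $Q_{j,n'}g$ and $(\int Q_{j,n'}g)\,u_{2m,n'}$ are bounded by $n\|g\|_1$. Lemma \ref{coupling} on $[n',n)$ gives
\begin{equation}\label{star}
\langle P_{n',n}Q_{j,n'}g\rangle\le4nm^{-1/s}\|g\|_1.
\end{equation}

Fix $\bo$, and choose $k\ge0$ so that $F$ is a function of the word $e_{-k}\dots e_{m-1}$. Each word contributes to the density of $X_m$ a product of operators $L_{\gamma_j}$ and $R$ applied to $h_{-k}$. This contribution lies in $\cC$. So the law of $X_m$, weighted by $F$, has density $f+g$ with $f,g\in\cC$, where $g$ collects the words with $e_0=\dots=e_{m-1}=0$. Moreover
$$f\le Q_{0,m}h_0\le m,\qquad\|f\|_1\le1,\qquad g\le L_{0,m}h_0.$$
The orbits counted in $f$ already lie outside $\cT_n$. Hence
$$\big|\E\big(F\,(G-\Gamma)\one_{\cT_n^c}\mid\bo\big)\big|\le\langle P_{m,n}f\rangle+\langle Q_{m,n}g\rangle.$$

For the second term, write $Q_{m,n}g=P_{n',n}Q_{m,n'}g+Q_{n',n}L_{m,n'}g$. The last function is nonnegative, with integral at most $V_{n'}-V_n$. Also $\|g\|_1\le V_m\le Cm^{1-1/s}$. By \eqref{star},
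$$\langle Q_{m,n}g\rangle\le C_\eta n^{2-2/s}+2(V_{n'}-V_n),$$
and this has negligible expectation.

For the first term, apply Lemma \ref{coupling} on $[2m,3m)$ to $P_{m,2m}f\le2m$ and the constant $\int f$. We get $f_1,f_2\in\cC$, bounded by $3m$ and with equal integrals at most $3m^{1-1/s}$, such that
$$P_{m,n}f-\Big(\int f\Big)u_{2m,n}=P_{n',n}\big(L_{3m,n'}+Q_{3m,n'}\big)(f_1-f_2).$$
By \eqref{basic} and \eqref{star},
$$\langle P_{m,n}f\rangle\le12\,m\,x_{3m,n'}+C_\eta n^{2-2/s}.$$
By Proposition \ref{A}, the expectation of $mx_{3m,n'}$ over our set of $\bo$ is at most $m\xi_{n-4m}+C\rho(n)+o(\tau_n)$. This is negligible.
\end{proof}

\subsection{Decay of correlation}
The following lemma does not assume \eqref{H}. Together with Theorem \ref{main}, it implies Corollary \ref{cor}.

\begin{lemma}\label{code}
If $Z$ is a coding, then $\sN(n)\le4\sa_Z(\lfloor n/2\rfloor)+C\lambda^{n/2}$.
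\end{lemma}

\begin{proof}
We first check that, for $f\in\cC$ and $\gamma,\gamma'\ge\alpha$,
\begin{equation}\label{lip}
\|(P_\gamma-P_{\gamma'})f\|_1\le C\min\{1,|\gamma-\gamma'|\}\,\|f\|_1.
\end{equation}
We may take $f$ smooth. Then $\partial_\gamma L_\gamma f=-(wL_\gamma f)'$, where $w=(\partial_\gamma T_\gamma)\circ v_\gamma$. We have $w(0)=0$ and
$$|w'|\le\sup_{0<t\le1}t^\gamma\,|1+(1+\gamma)\log t|\le C,$$
uniformly in $\gamma\ge\alpha$. Since $L_\gamma f\in\cC$, integration by parts gives $\int x|(L_\gamma f)'|\le\|f\|_1$. So $\|\partial_\gamma L_\gamma f\|_1\le C\|f\|_1$, and \eqref{lip} follows.

Let $j=\lceil n/2\rceil$, and suppose that $\bo$ and $\bo'$ have the same symbols $Z(\omega_k)$ for all $k<j$. Then $d(\omega_{-k},\omega'_{-k})\le C\lambda^{j+k}$ for $k\ge0$. Changing one operator at a time, \eqref{lip} gives $\|u_{i,0}(\bo)-u_{i,0}(\bo')\|_1\le C\lambda^j$ for all $i\le0$. The same bound follows for $h_0$, on a set of full measure.

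So if $\|\psi\|\le1$, then $\Psi=\int\psi(x,\omega_0)h_0\,dx$ is within $C\lambda^j$ of its conditional expectation given $(Z(\omega_k))_{k<j}$. When $\phi$ depends only on $\omega$, $Cor_n(\phi,\psi)$ is the covariance of $\Psi$ and $\phi(\omega_n)$. The latter is a function of $(Z(\omega_k))_{k\ge n}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3) and (4)]
\emph{Two consequences of \eqref{H}.} Let $|\phi|\le1$ and $\|\psi\|\le1$. Subtract a constant from $\psi$ so that $\nu(\psi)=0$; now $\|\psi\|\le2$. Write $\psi_0=\psi(X_0,\omega_0)$. Then
$$Cor_n(\phi,\psi)=\E(\psi_0\Gamma)+\E\big(\psi_0(G-\Gamma)\one_{\cT_n^c}\big)+\E\big(\psi_0(G-\Gamma)\one_{\cT_n}\big).$$
The first term is at most $2\sN(2m)$ in modulus, so it is negligible. The second is negligible by Propositions \ref{B} and \ref{C}, with $F=\frac12\psi(X^*,\omega_0)$. The third is at most $4\E V_n$ in modulus. Taking $\eta=\frac1{10}$, we get
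\begin{equation}\label{upper}
\sC(n)\le C(\tau_n+\rho(n)).
\end{equation}

Suppose in addition that $|\phi(x,\omega)-\phi(0,\omega)|\le x^\vartheta$. We make three changes in the third term, each with negligible error. First, replace $\cT_n$ by $\cT_{n+m}$. On this event $X_0\le X_n\le x_{n,n+m}$, and $x_{n,n+m}\le Cm^{-1/s}$ outside a set of probability $C\rho(m)$. So, second, we may replace $X_0$ and $X_n$ by $0$. Third, condition on $\bo$ and replace $V_{n+m}$ by $\tau_n$. What remains is
$$\tau_n\,\E\big[\psi(0,\omega_0)\,(\phi(0,\omega_n)-\Gamma)\big].$$
The second factor in the expectation is a function of $\omega_{2m}$, so the two factors have covariance at most $4\sN(2m)$ in modulus. Their means are $D(\psi)$ and $D(\phi)+o(1)$, because $\E\|u_{2m,n}-h_n\|_1\to0$. Therefore
\begin{equation}\label{asym}
Cor_n(\phi,\psi)-\tau_nD(\phi)D(\psi)\quad\text{is negligible.}
\end{equation}

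\emph{Proof of \eqref{iff1}.} The implication from right to left is \eqref{upper}. Conversely, let $\sC(n)=\mathcal O(\rho(n))$. Then \eqref{H} holds. Take $\phi=\psi=x/2$, so that $D(\phi)\ne0$. By \eqref{asym}, $\tau_n$ is negligible. Choosing $\eta$ small, we conclude that $\tau_n=\mathcal O(\rho(n))$.

\emph{Proof of \eqref{iff2}.} The statement depends only on the law of $(\gamma_k)$. So we may take the base to be the shift on parameter sequences, with the symbolic metric and the coding $Z=\gamma$. Either side of \eqref{iff2} implies $\sa_\gamma(n)=\mathcal O(\rho(n))$, and hence \eqref{H} by Lemma \ref{code}.

Let $A$ be an event determined by finitely many $(\gamma_j,e_j)$ with $j<0$, and let $F=\one_A-\PP(A)$. The indicator of an event determined by $(\gamma_j,e_j)_{j\ge n}$ has the form $G=\phi(X_n,\omega_n)$. Since $\E(F\mid\bo)$ has mean zero and depends only on $(\gamma_j)_{j<0}$, we have $|\E(F\Gamma)|\le4\sa_\gamma(2m)$. Propositions \ref{A} and \ref{C} now give $|\E(FG)|\le C(\tau_n+\rho(n))$. This proves the implication from right to left.

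Conversely, let $\sa_{\gamma,e}(n)=\mathcal O(\rho(n))$ and $\phi=\psi=x/2$. Apply Proposition \ref{B} at times $0$ and $n$. It shows that $|Cor_n(\phi,\psi)|$ is at most $4\sa_{\gamma,e}(n-m)$ plus a negligible term. By \eqref{asym}, $\tau_n$ is again negligible, and so $\tau_n=\mathcal O(\rho(n))$.

\emph{Proof of (4).} If $\phi$ depends only on $\omega$, then $D(\phi)=0$. So the uniform relation \eqref{exact} forces $\sN(n)=o(\tau_n)$. Conversely, assume $\sN(n)=o(\tau_n)$ and put
$$\rho(n)=n^{-1/\alpha}\Big(1+\max_{k\le n}k^{1/\alpha}\,\sN(k)\Big)\ge\sN(n).$$
This sequence is nonincreasing because $\sN$ is, and $\rho(n)\le2^{1/\alpha}\rho(2n)$. It is $o(\tau_n)$ because $k^{1/\alpha}\tau_k$ is regularly varying of index $1$. Now \eqref{exact} follows from \eqref{asym}, on letting $n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{The two examples}
We start with two facts about ergodic noise with values in $\{\alpha,\beta\}$, where $\beta<1$ and $\PP(\gamma=\alpha)>0$.

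First, Section 3 can also be run with $\beta<b<s<1$, in which case every interval is good. So there is $c>0$ such that the left side of \eqref{loss} is almost surely at most $Cn^{-c}$. This applies to the constant sequence $\beta$ as well. Writing $h^\beta$ for the density of $\mu_\beta$, we obtain
\begin{equation}\label{run}
\|h_k-h^\beta\|_1+\|u_{k-n,k}-h^\beta\|_1\le Cn^{-c}\quad\text{if }\gamma_j=\beta\text{ for all }j\in[k-n,k).
\end{equation}

Second, as $x\to0$,
\begin{equation}\label{near0}
\PP(X_0\le x)=o(x^{1-\beta}),\qquad\text{while}\qquad\mu_\beta[0,x]\ge x^{1-\beta}/C.
\end{equation}
The lower bound follows from Proposition \ref{A} for the single map $T_\beta$, where $V_n=\mu_\beta[0,x_{0,n}]$. For the other claim, \eqref{basic} and \eqref{tail} give
$$\PP(X_0\le x)\le nx+\E\sum_{i\le-n}x_{i,0}.$$
The sum is always $\mathcal O(n^{1-1/\beta})$. On $\Omega_n$, defined with $s<\beta$, it is $\mathcal O(n^{1-1/s})$. So its mean is $o(n^{1-1/\beta})$. Take $n=\lceil\epsilon x^{-\beta}\rceil$, and let $x\to0$ and then $\epsilon\to0$.

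In both examples we select a random family of \emph{active} intervals of $\mathbb Z$. We put $\gamma_k=\beta$ if $k$ lies in an active interval, and $\gamma_k=\alpha$ otherwise. Both bases are factors of i.i.d.\ processes, and hence are mixing.

\begin{proof}[Proof of Theorem \ref{examples}(1)]
Let each finite interval $J$ be active with probability $\frac12|J|^{-2-\theta}$, independently. The base is the shift on the sequences $(\gamma_k)_{k\ge0}$. Since $\sum_{J\ni0}|J|^{-2-\theta}<\infty$, we have $\PP(\gamma_0=\alpha)>0$. The probability $r_n$ that a given block of length $n$ lies inside one active interval satisfies
$$r_n\sim\frac12\sum_{l\ge n}(l-n+1)\,l^{-2-\theta}\sim\frac{n^{-\theta}}{2\theta(1+\theta)}.$$
Given that no active interval contains both $-1$ and $n$, the sequences $(\gamma_k)_{k<0}$ and $(\gamma_k)_{k\ge n}$ are independent. Thus $\sa_\gamma(n)=\mathcal O(n^{-\theta})$. By Lemmas \ref{code} and \ref{LD}, $\PP(\Omega_n^c)=\mathcal O(n^{-\theta})$, where we take $s$ with $1/s-1>\theta$.

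By linearity we may assume $\psi\in\cC$, $\psi\le1$ and $|\phi|\le1$. With $m=\lfloor\eta n\rfloor$, put $\Psi=\int\psi h_0$ and $\Phi=\int\phi\,u_{n-m,n}$. Apply \eqref{loss} on $[n-m,n)$ to $P_{0,n-m}(\psi h_0)\le h_{n-m}$. On the exceptional set use the bound $Cm^{-c}$. This gives
$$\E\big(\psi(X_0)\phi(X_n)\big)=\E(\Psi\Phi)+\mathcal O(m^{1-1/s}+m^{-\theta-c}).$$
Combining this with the case $\psi=1$, we find $Cor_n(\phi,\psi)=\operatorname{Cov}(\Psi,\Phi)+o(r_n)$.

Let $\mathcal J$ be the set of active intervals which contain both $-1$ and $n-m$. Given $\mathcal J$, the variables $\Psi$ and $\Phi$ are independent. So
$$\operatorname{Cov}(\Psi,\Phi)=\E\big[(\E(\Psi\mid\mathcal J)-\E\Psi)(\E(\Phi\mid\mathcal J)-\E\Phi)\big].$$
On $\{\mathcal J=\emptyset\}$ both factors are $\mathcal O(r_n)$. The complementary event has probability $\sim(1-\eta)^{-\theta}r_n$. It contains the event that an interval of $\mathcal J$ covers $[-m,n]$, which has probability $\sim(1+\eta)^{-\theta}r_n$. On this last event, \eqref{run} shows that the factors tend uniformly to $\mu_\beta(\psi)-\nu(\psi)$ and $\mu_\beta(\phi)-\nu(\phi)$. Letting $n\to\infty$ and then $\eta\to0$ gives the limit. Finally, $\bar h\,dx\ne\mu_\beta$ by \eqref{near0}.
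\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(2)]
The noise will report on its own long runs after a long delay, in encrypted form. The key is shown at a time when the run is over but the point $X_k$ still remembers it.

\emph{Construction.} Fix an integer $B>2/(\alpha c)$, with $c$ as in \eqref{run}. For $j\ge2$ put
$$l_j=j^B,\qquad\pi_j=l_j^{-A-2},\qquad n_j=\lceil\exp(j^{1/3})\rceil.$$
For $j\ge2$ and $t\in\mathbb Z$, take independent variables $M_{j,t},W_{j,t},\chi_{j,t}$. Here $M_{j,t}\in\{0,1\}$ has mean $\pi_j$, and the other two are uniform on $\{\pm1\}$. The interval $[t-l_j,t)$ is active if $M_{j,t}=W_{j,t}=1$. Since $\sum_j\pi_jl_j<1$, we have $\PP(\gamma_0=\alpha)>0$.

The \emph{key} $\chi_{j,t}$ is shown at time $t+j$, and the \emph{report} $\chi_{j,t}W_{j,t}$ at time $t+j+n_j$. That is, the base is the shift on the sequences $(Z_k)_{k\ge0}$, where
$$Z_k=\Big(\gamma_k,\ (\chi_{j,k-j})_{j\ge2},\ (\chi_{j,k-j-n_j}W_{j,k-j-n_j})_{j\ge2}\Big).$$

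\emph{Correlations of the base.} Let $n$ be large and $q=\lceil\log^2n\rceil$. Modify the block $(Z_0,\dots,Z_{q-1})$ by ignoring all active intervals with $l_j\ge n/4$. This changes the block with probability at most $\sum_{l_j\ge n/4}\pi_j(l_j+q)\le Cn^{-A}$.

We claim that the modified block is independent of the future $(Z_k)_{k\ge n}$. It suffices to check this for the information that each of them uses about a single triple $(M_{j,t},W_{j,t},\chi_{j,t})$. This information is among three items: the status of the interval (active or not), the key and the report.
\begin{itemize}
\item If the future uses the status, then $t>n$, and the block uses nothing.
\item If the block uses the status, then $0<t<q+n/4$ and $j<n/4$. The key is shown before time $q+n/2$, so the future uses at most the report. If it does use the report, then $n_j\ge n/3$. This forces $j>q$, so the key is not in the block. The report is independent of the status.
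\item Otherwise, the block and the future use disjoint parts of the independent pair formed by the key and the report.
\end{itemize}
The claim follows. A function $\psi(\omega)$ is within $2^{-q}\|\psi\|$ of a function of the first $q$ symbols. So the correlations of the base are at most $C(n^{-A}+2^{-q})\|\psi\|\sup|\phi|$, as required.

\emph{Correlations of $S$.} Let $j$ be large, $\epsilon=j^{-2/\alpha}$ and $f(x)=(2\epsilon-x)_+$. Let $\psi$ be $f(x)$ times the $j$th key in $Z_0$, and let $\phi$ be the $j$th report in $Z_0$. Then $\|\psi\|\le3$ and $\nu(\phi)=0$. The two copies of the key cancel, so with $J=[-j-l_j,-j)$,
$$Cor_{n_j}(\phi,\psi)=\E\big(f(X_0)W_{j,-j}\big)=\frac{\pi_j}2\Big[\E\big(f(X_0)\mid J\text{ active}\big)-\E\big(f(X_0)\mid J\text{ inactive}\big)\Big].$$
The second conditional expectation is at most $4\epsilon\,\PP(X_0\le2\epsilon)$, which is $o(\epsilon^{2-\beta})$ by \eqref{near0}.

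If $J$ is active, \eqref{run} gives $\|h_{-j}-h^\beta\|_1\le Cj^{-Bc}=o(\epsilon)$. Also $X_{-j}\le\epsilon/2$ implies $X_0\le\epsilon$, because $(1+(2\epsilon)^\alpha)^j\le2$. By \eqref{near0}, the first conditional expectation is therefore at least $\epsilon^{2-\beta}/C$.

Hence $\sN(n_j)\ge j^{-C}$ for large $j$. Given $n$, take $j=\lceil\log^3n\rceil$. Then $n_j\ge n$, and the lower bound follows because $\sN$ is nonincreasing.
\end{proof}

\end{document}
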